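\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Isoperimetry in the weak order]{An asymptotically sharp isoperimetric inequality for the weak Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harper's theorem says that Hamming balls have the smallest vertex boundary among subsets of the cube of the same size. We prove its asymptotic analog for the symmetric group generated by adjacent transpositions: a set of the same size as a ball of radius $k$ has at least $1-o(1)$ times as many boundary vertices as the ball, whenever $k$ and $\binom n2-k$ are large compared with $n$. In this sense the ranks of the weak order, which Gaetz and Gao showed to include its largest antichain, are also its smallest separators. The proof uses flows built from the weights of Stanley's operator $\nabla$ and from a $q$-analog of these weights. We also prove an exact inequality valid in every finite Coxeter group: each centered $1$-Lipschitz function is dominated in convex order by the centered length function.

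\smallskip
\noindent \textbf{Keywords.} weak order, Bruhat order, permutohedron, isoperimetric inequality, Kendall tau metric.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Definitions and standard facts are collected in Section \ref{sec:background}. Let $W_n$ be the weak order on $S_n$, a graded poset of rank $N=\binom n2$. Its Hasse diagram is the graph of the permutohedron, and the graph distance is the Kendall tau metric. Write $\partial A$ for the set of vertices outside $A$ having a neighbor in $A$. The ball $B_k$ of radius $k$ about the identity consists of ranks $0,\ldots,k$, and $\partial B_k$ is rank $k+1$.

Stanley \cite{Stanley} proposed studying $W_n$ through the operator $\nabla$ which gives weight $i$ to the edge between $w$ and $ws_i$. Gaetz and Gao \cite{GG1} proved that its powers are invertible between complementary ranks, and deduced that $W_n$ is strongly Sperner. The determinants of these maps were computed by Hamaker, Pechenik, Speyer, and Weigandt \cite{HPSW}, and their Smith normal forms by Gaetz and Gao \cite{GG2}. Invertibility yields disjoint saturated chains which match complementary ranks, so it also has an isoperimetric meaning: if $B_k\subseteq A\subseteq B_{N-k-2}$, then $\#\partial A\geq\#\partial B_k$.

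The vertex isoperimetric problem asks what happens when only the \emph{size} of $A$ is prescribed. Balls are optimal in the Boolean lattice by a theorem of Harper \cite{Harper}, and in grids by a theorem of Bollob\'as and Leader \cite{BL}; both of these graphs are products. For the permutohedron, Bacher \cite{Bacher} computed the spectral gap, from which one obtains $\#\partial A\geq cn^{-3}\#A$ for $\#A\leq n!/2$. Edge boundaries were studied by Collares, Doolittle, and Erde \cite{CDE}, and the companion isodiametric question was posed by Buzaglo and Etzion \cite{BE}. We solve the vertex isoperimetric problem asymptotically, with the sharp constant.

\begin{theorem} \label{thm:main}
For every $\delta>0$ there is a constant $K$ with the following property. If $Kn\leq k\leq N-Kn$ and $A\subseteq S_n$ satisfies $\#B_k\leq\#A\leq\#B_{k+1}$, then
\[
\#\partial A\geq(1-\delta)\,\#\partial B_k.
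\]
\end{theorem}

For instance, the smallest possible boundary of a set of $n!/2$ permutations has $(6/\sqrt{2\pi}+o(1))\,n^{-3/2}\,n!$ elements. Iterating the theorem gives an analog of L\'evy's inequality on the sphere.

\begin{cor} \label{cor:levy}
For every $\delta\in(0,1)$ there is a constant $K$ with the following property. If $Kn\leq k\leq k+d\leq N-Kn$ and $\#A\geq\#B_k$, then at least $\#B_{k+\lfloor(1-\delta)d\rfloor}$ permutations lie within distance $d$ of $A$.
\end{cor}

\begin{example} \label{ex:four}
The literal analog of Harper's theorem is false. In $S_4$ the set $A=\{1234,2134,1243,2143\}$ has the same size as $B_1$, but $\#\partial A=4$ and $\#\partial B_1=5$. We do not decide whether balls are exactly optimal for large $n$, and Theorem \ref{thm:main} does not cover the first and last $Kn$ of the $\binom n2$ radii.
\end{example}

In Section \ref{sec:flows} we construct two families of flows from Stanley's weights. They control how unevenly the last entry of a permutation can be distributed over a set with small boundary. We use this to argue by induction on $n$, in Section \ref{sec:gaussian} for sets of density $e^{-o(n)}$ and in Section \ref{sec:small} for smaller sets. Section \ref{sec:balls} compares the resulting bounds with balls and proves Theorem \ref{thm:main}. Section \ref{sec:coxeter}, which can be read independently, plays the weak and strong orders against each other to obtain an exact, averaged inequality for all finite Coxeter groups.

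\section{Background and definitions} \label{sec:background}

Logarithms are natural. Unless otherwise stated, $\E$ refers to the uniform distribution on the group, and $\E_A$ to the uniform distribution on a subset $A$.

\subsection{Boundaries and sections}

We write permutations in one-line notation $w=w_1\ldots w_m$. The neighbors of $w$ are the permutations $ws_i$, obtained by exchanging $w_i$ and $w_{i+1}$. The \emph{length} $\ell(w)$ is the distance from the identity, and $w\lessdot_W ws_i$ in the \emph{weak order} when $\ell(ws_i)>\ell(w)$. The \emph{expansion} of a nonempty set $A\subseteq S_m$ is
\[
\kappa(A)=\#\partial A/\#A.
\]
For $v\in[m]$, the \emph{section} $A_v\subseteq S_{m-1}$ is obtained from $\{w\in A\mid w_m=v\}$ by deleting the last entry and standardizing. For fixed $v$ this operation identifies $\{w\in S_m\mid w_m=v\}$ with $S_{m-1}$ as a graph, so
\begin{equation} \label{eq:sections}
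\sum_{v=1}^m\#\partial(A_v)\leq\#\partial A.
\end{equation}

\subsection{Rank sizes and the Mallows distribution} \label{sec:mallows}

Put $r_k=\#(W_n)_k$ and $b_k=\#B_k$. The Lehmer code gives
\[
\sum_kr_kx^k=\prod_{m=1}^n(1+x+\cdots+x^{m-1}).
\]
Hence $r_k=r_{N-k}$, and the sequences $(r_k)$ and $(b_k)$ are log-concave. The length of a uniform permutation is a sum of independent uniform variables, and its variance is
\[
\sigma_n^2=\sum_{m=1}^n\tau_m^2\sim\frac{n^3}{36},\qquad\text{where }\tau_m^2=\frac{m^2-1}{12}.
\]

For $t>0$, the \emph{Mallows distribution} gives $w$ probability $e^{-t\ell(w)}/Z(t)$. Under it the entries of the code are still independent. Its entropy is therefore
\[
H_n(t)=\log Z(t)+t\,\E_t\ell=\sum_{m=1}^nh_m(t),
\]
where $h_m(t)$ is the entropy of the distribution on $[m]$ proportional to $e^{-tj}$. Set $\Gamma_n(t)=t^2\Var_t(\ell)$. Differentiating $\log Z$ gives
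\begin{equation} \label{eq:entropy}
H_n(t)=\log n!-\int_0^t\Gamma_n(u)\frac{du}{u},\qquad
\Gamma_n(t)=\sum_{m=1}^n\big(\chi(t)-\chi(mt)\big),
\end{equation}
where $\chi(x)=(x/2)^2/\sinh^2(x/2)$. The function $\chi$ decreases strictly from $1$ to $0$ on $(0,\infty)$, and $\chi(x)=1-x^2/12+O(x^4)$.

\subsection{Two tools from probability}

Let $\Phi$ be the standard normal distribution function. The \emph{Gaussian isoperimetric function} is $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. On $(0,1)$ we have $I'=-\Phi^{-1}$, and so
\begin{equation} \label{eq:I}
I''=-1/I,\qquad |I'|\leq\sqrt{2\log(1/I)}.
\end{equation}
Also $I\leq1/\sqrt{2\pi}$, and $I(p)\sim p\sqrt{2\log(1/p)}$ as $p\to0$.

The second tool is the martingale argument of Maurey \cite{Maurey}.

\begin{lemma} \label{lem:maurey}
Let $f:S_m\to\R$ and let $v_1,\ldots,v_m$ be an ordering of $[m]$. Suppose that for $j<j'$, exchanging the positions of the values $v_j$ and $v_{j'}$ always changes $f$ by at most $c_j$. Then $\Var f\leq\sum c_j^2$ and $\E e^{\lambda(f-\E f)}\leq\exp(\lambda^2\sum c_j^2/2)$ for all $\lambda\in\R$.
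\end{lemma}
\begin{proof}
Reveal the positions of $v_1,v_2,\ldots$ in turn. The permutations compatible with two different positions for $v_j$ are in bijection by exchanging $v_j$ with an unrevealed value. The $j$-th increment of the Doob martingale of $f$ is thus at most $c_j$ in absolute value. The claims follow from orthogonality of the increments and from Hoeffding's lemma.
\end{proof}

\section{Flows from the weights of $\nabla$} \label{sec:flows}

A \emph{flow} on $S_m$ assigns a number $F(w,i)\geq0$ to each directed edge $w\to ws_i$. Put $\Out(w)=\sum_iF(w,i)$ and $\In(w)=\sum_iF(ws_i,i)$. For every $A\subseteq S_m$ we have
\begin{equation} \label{eq:cut}
\sum_{w\in A}\big(\Out(w)-\In(w)\big)\leq\sum_{w\in\partial A}\In(w).
\end{equation}
Indeed, on the left the edges inside $A$ cancel, the edges entering $A$ count negatively, and the edges leaving $A$ end in $\partial A$.

\begin{example}
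Gaetz and Gao \cite{GG1,GG2} complete $\nabla$ to an $\mathfrak{sl}_2$-triple using an operator $\Delta$ supported on the strong order. Give each upward edge of $W_n$ the product of its $\nabla$-weight and its $\Delta$-weight. The diagonal entries of their commutation relation say exactly that this flow has $\Out-\In=N-2\ell$.
\end{example}

Our flows keep the factor $i$ coming from $\nabla$, but they detect the last entry of a permutation rather than its length.

\begin{prop} \label{prop:linear}
Let $\ph:[m]\to\R$ have sum zero, and put
\[
T_\ph(w)=\sum_{i=1}^{m-1}\frac im\big(\ph(w_i)-\ph(w_{i+1})\big)_+,
\]
where $x_+=\max(x,0)$. Then $\sum_{w\in A}\ph(w_m)\leq\sum_{w\in\partial A}T_\ph(w)$ for every $A\subseteq S_m$. In particular, for every $v\in[m]$,
\begin{equation} \label{eq:sup}
\left|\#A_v-\frac{\#A}{m}\right|\leq\#\partial A.
\end{equation}
\end{prop}
\begin{proof}
Take $F(w,i)=\frac im(\ph(w_{i+1})-\ph(w_i))_+$. Then $\In=T_\ph$, and summation by parts gives
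\[
\Out(w)-\In(w)=\sum_{i=1}^{m-1}\frac im\big(\ph(w_{i+1})-\ph(w_i)\big)=\ph(w_m).
\]
Now apply (\ref{eq:cut}). For (\ref{eq:sup}) take $\ph=\pm(\mathbf 1_{\{v\}}-1/m)$, for which $T_\ph\leq1$.
\end{proof}

The second flow is a $q$-analog of the first, modeled on G\"artner's transform for the asymmetric exclusion process \cite{Gartner}. Fix $q>1$ and a set $X\subseteq[m]$ of values, which we call \emph{particles}. For $w\in S_m$ and $i\in[m]$ let $\eta_i=1$ if $w_i\in X$ and $\eta_i=0$ otherwise, and set
\begin{equation} \label{eq:gamma}
a_i=\eta_i+\cdots+\eta_m,\qquad\gamma_i=q^{-a_i}(1-q^{-i}).
\end{equation}

\begin{prop} \label{prop:q}
The flow $F(w,i)=\gamma_i(1-\eta_i)\eta_{i+1}$ satisfies
\[
\In(w)=\sum_{i=1}^{m-1}\gamma_i\eta_i(1-\eta_{i+1})
\]
and
\[
\Out(w)-q\In(w)=(1-q^{-m})\eta_m-(1-q^{-\#X}).
\]
\end{prop}
\begin{proof}
The first formula holds because $\gamma_i$ takes the same value at $w$ and $ws_i$. For the second let $G_i=q^{-a_i}(1-\eta_i)+q^{1-i-a_i}\eta_i$. Then $G_i-G_{i+1}$ equals $0$, $0$, $\gamma_i$, $-q\gamma_i$ when $(\eta_i,\eta_{i+1})$ is $(0,0)$, $(1,1)$, $(0,1)$, $(1,0)$ respectively. Hence $\Out-q\In=G_1-G_m$. Finally, $G_1=q^{-\#X}$ and $G_m=1-\eta_m+q^{-m}\eta_m$.
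\end{proof}

\section{A Gaussian isoperimetric inequality} \label{sec:gaussian}

Theorem \ref{thm:gaussian} treats sets whose density is not exponentially close to $0$ or $1$. The induction which proves it follows the pattern of Bobkov's inequality on the cube \cite{Bobkov}; see also Barthe and Maurey \cite{BM}.

\begin{theorem} \label{thm:gaussian}
Let $\Lambda=\Lambda(n)\geq1$ satisfy $\Lambda=o(n)$. Then, uniformly over $A\subseteq S_n$,
\[
\frac{\#\partial A}{n!}\geq\frac{1-o(1)}{\sigma_n}\,I\!\left(\frac{\#A}{n!}\right)-e^{-\Lambda}.
\]
\end{theorem}

The next lemma takes the place of the product structure of the cube.

\begin{lemma} \label{lem:variance}
Let $\emptyset\neq A\subsetneq S_m$. Put $p=\#A/m!$, $p_v=\#A_v/(m-1)!$, and $\beta=\#\partial A/m!$. Then $\varsigma=\big(\frac1m\sum_v(p_v-p)^2\big)^{1/2}$ satisfies
\[
\varsigma\leq\beta\left(\tau_m+12\sqrt{m\log(1/\beta)}\right).
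\]
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:linear} to $\ph(v)=p_v-p$ and divide by $m!$. This gives
\[
\varsigma^2\leq\beta\,\E_{\partial A}T_\ph.
\]
Let $\ph_{(1)}\leq\cdots\leq\ph_{(m)}$ be the values of $\ph$. By the Cauchy--Schwarz inequality,
\[
\E T_\ph=\frac1{2m}\sum_{v<v'}|\ph(v)-\ph(v')|=\frac1m\sum_{j=1}^m\Big(j-\frac{m+1}2\Big)\ph_{(j)}\leq\tau_m\varsigma.
\]
Exchanging the values $v$ and $v'$ changes $T_\ph$ by at most $4|\ph(v)-\ph(v')|$. If the values are ordered by decreasing $|\ph|$, Lemma \ref{lem:maurey} therefore applies with $c_j=8|\ph(v_j)|$. Together with Jensen's inequality it gives, for all $\lambda>0$,
\[
\beta\exp\big(\lambda(\E_{\partial A}T_\ph-\E T_\ph)\big)\leq\E e^{\lambda(T_\ph-\E T_\ph)}\leq e^{32\lambda^2m\varsigma^2}.
\]
Optimizing $\lambda$ yields $\E_{\partial A}T_\ph\leq\tau_m\varsigma+12\varsigma\sqrt{m\log(1/\beta)}$, and the lemma follows.
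\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaussian}]
Fix $\delta\in(0,1)$. Put $\zeta=e^{-\Lambda}$, and for $1\leq m\leq n$ define positive numbers
\[
\theta_m=\tau_m+12\sqrt{n\Lambda},\qquad u_m^2=\delta\sigma_n^2+(1+\delta)\sum_{j=2}^m\theta_j^2.
\]
Since $n\sqrt\Lambda=o(\sigma_n)$, we have $u_n^2=(1+2\delta+o(1))\sigma_n^2$. Take $n$ so large that $u_1\geq2$ and $n\sqrt{2\Lambda}/u_1\leq\delta/(1+\delta)$. As $\delta$ is arbitrary, it suffices to prove that
\begin{equation} \label{eq:induction}
\beta+\zeta\geq I(p)/u_m
\end{equation}
for all $m\leq n$ and $A\subseteq S_m$, in the notation of Lemma \ref{lem:variance}.

We use induction on $m$. When $m=1$ we have $I(p)=0$. Suppose that (\ref{eq:induction}) holds for $m-1$ and fails for $A\subseteq S_m$. Then $\beta'=I(p)/u_m$ exceeds both $\beta$ and $\zeta$, and $\beta'<1/5$. The function $x\sqrt{\log(1/x)}$ increases on $(0,1/5)$, so Lemma \ref{lem:variance} gives $\varsigma\leq\beta'\theta_m$.

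By (\ref{eq:sup}) we have $|p_v-p|\leq m\beta\leq nI(p)/u_1$. Moreover $I(p)>2\zeta$, and (\ref{eq:I}) shows that $|I'|\leq\sqrt{2\Lambda}$ wherever $I\geq\zeta$. By the choice of $n$, the function $I$ is therefore at least $I(p)/(1+\delta)$ throughout the interval between $p$ and $p_v$. The $p_v$ have average $p$, so Taylor's theorem and $I''=-1/I$ give
\[
\frac1m\sum_vI(p_v)\geq I(p)-\frac{(1+\delta)\varsigma^2}{2I(p)}
\geq I(p)\left(1-\frac{u_m^2-u_{m-1}^2}{2u_m^2}\right)\geq I(p)\frac{u_{m-1}}{u_m}.
\]
By (\ref{eq:sections}) and the induction hypothesis, $\beta+\zeta\geq\frac1m\sum_vI(p_v)/u_{m-1}\geq I(p)/u_m$. This is a contradiction.
\end{proof}

\section{Sets of exponentially small density} \label{sec:small}

For smaller sets the Gaussian profile is no longer the correct one, and we compare with the Mallows distribution instead. Throughout this section $0<\e\leq1$ and $q=1+\e$.

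\begin{theorem} \label{thm:entropy}
For every $\delta\in(0,1)$ there are $\e_0>0$ and $n_0$ with the following property. If $n\geq n_0$, $\e\leq\e_0$, and the nonempty set $A\subseteq S_n$ has $\kappa(A)\leq(1-\delta)\e$, then
\[
\log\#A\geq H_n(\log q)-\delta n.
\]
\end{theorem}

The argument of Lemma \ref{lem:variance} loses too much here, because $\partial A$ may consist entirely of atypical permutations. We will show instead that the inflow on $\partial A$ is not much larger than the inflow on $A$. For this we pass to a subset of least expansion, a device familiar from Petridis's proof of the Pl\"unnecke inequalities \cite{Petridis}. Call a nonempty set $A$ \emph{tight} if $\kappa(A')\geq\kappa(A)$ for all nonempty $A'\subseteq A$. The main step is the following.

\begin{prop} \label{prop:majorize}
For every $\delta\in(0,1)$ there is an $\e_0>0$ with the following property. Let $\e\leq\e_0$, let $m$ be arbitrary, and let $A\subseteq S_m$ be tight with $\kappa(A)\leq\e$. Then for every $X\subseteq[m]$,
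\[
(1-q^{-m})\sum_{v\in X}\frac{\#A_v}{\#A}\leq1-q^{-\#X}+\delta.
\]
\end{prop}

Two lemmas are needed for the proof. The first says that a slowly varying function cannot be much larger on the boundary of a tight set than on the set itself.

\begin{lemma} \label{lem:tight}
Let $A\subseteq S_m$ be tight and let $g:S_m\to\R_{\geq0}$. With $Dg(w)=\max_i(g(w)-g(ws_i))_+$, we have
\[
\sum_{w\in\partial A}g(w)\leq\kappa(A)\sum_{w\in A}g(w)+\sum_{w\in A\cup\partial A}Dg(w).
\]
\end{lemma}
\begin{proof}
For $x\geq0$ put
\[
A(x)=\{w\in A\mid g(w)\leq x\},\quad J(x)=\{w\in A\cup\partial A\mid g(w)-Dg(w)\leq x<g(w)\}.
\]
A boundary vertex of $A(x)$ lies in $\partial A$ if $g\leq x$ there, and lies in $J(x)$ otherwise. Tightness therefore gives
\[
\kappa(A)\,\#A(x)\leq\#\{w\in\partial A\mid g(w)\leq x\}+\#J(x).
\]
Subtracting this from $\kappa(A)\#A=\#\partial A$, we obtain
\[
\#\{w\in\partial A\mid g(w)>x\}\leq\kappa(A)\,\#\{w\in A\mid g(w)>x\}+\#J(x).
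\]
Now integrate over $x\geq0$.
\end{proof}

The inflow of Proposition \ref{prop:q} does not vary slowly enough for Lemma \ref{lem:tight}, so we smooth it. Fix $X$, use the notation (\ref{eq:gamma}), and set $\eta_i=1$ for $i>m$. For a positive integer $L$ define
\[
T_L(w)=\sum_{i=1}^m\gamma_i\eta_i\cdot\frac1L\sum_{d=1}^L(1-\eta_{i+d}).
\]
Thus $T_1=\In$. We claim that for all $w$ and $i$,
\begin{equation} \label{eq:lipschitz}
|T_L(w)-T_L(ws_i)|\leq\e+2/L.
\end{equation}
Indeed, $T_L$ is a sum over particles, and we may assume that $s_i$ moves one particle from position $i$ to a position $i+1$ not occupied by a particle. The factor $\gamma$ of that particle changes by at most $\e$, and its average over $d$ changes by at most $1/L$. The only other term which can change belongs to a particle in position $i-L$, and it changes by at most $1/L$.

The second lemma is an analog of the one-block estimate from the theory of hydrodynamic limits \cite{GPV}.

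\begin{lemma} \label{lem:block}
Fix $L$ and $\rho>0$. If $\e$ is sufficiently small in terms of $L$ and $\rho$, then for all $m$ and $X$, and all nonempty $A\subseteq S_m$ with $\kappa(A)\leq\e$, we have $\E_A|T_1-T_L|\leq\rho/\e$.
\end{lemma}
\begin{proof}
Choose an integer $M>L$ with $L/M+4M^{-1/3}\leq\rho/4$, and assume that $q^M\leq2$. We have
\[
T_1-T_L=\sum_{i=1}^m\gamma_i\eta_i\xi_i,\qquad\xi_i=\frac1L\sum_{d=1}^L(\eta_{i+d}-\eta_{i+1})\in[-1,1].
\]
Divide the positions into intervals $Q$ of length $M$ and a shorter remainder. The remainder contributes at most $M$ in absolute value. Let $R_Q(w)=|\sum_{i\in Q}\gamma_i\eta_i\xi_i|$.

Fix $Q$. A \emph{$Q$-class} is the set of $M!$ permutations obtained from a given one by rearranging its entries in the positions $Q$. On a class, the number $j$ of particles in $Q$ and the number $a$ of particles to the right of $Q$ are constant, and hence so is $\Omega_Q=jq^{-a}$. Since $a_i$ takes the distinct values $1,2,\ldots,\#X$ at the particles, every $w$ satisfies
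\begin{equation} \label{eq:omega}
R_Q\leq\Omega_Q,\qquad\sum_Q\Omega_Q\leq q^M\sum_{c\geq1}q^{-c}\leq2/\e.
\end{equation}
For $i\in Q$, the number $\gamma_i$ is within $2M\e q^{-a}$ of $q^{-a}(1-q^{-\min Q})$. Hence
\begin{equation} \label{eq:freeze}
R_Q\leq q^{-a}\Big|\sum_{i\in Q}\eta_i\xi_i\Big|+2M\e\,\Omega_Q.
\end{equation}

We average (\ref{eq:freeze}) over a class. The last $L$ positions of $Q$ contain on average $Lj/M$ particles. The other positions form an interval $Q'$, and contribute $\frac1L\sum_d(Y_d-Y_1)$ to the sum, where $Y_d=\sum_{i\in Q'}\eta_i\eta_{i+d}$. The variables $Y_1,\ldots,Y_L$ have a common mean, which is at most $j^2/M$. Moving a particle changes $Y_d$ by at most $2$, so Lemma \ref{lem:maurey}, with the particles ordered first, gives $\Var Y_d\leq4j$. The average of $|Y_d-Y_1|$ is thus at most
\[
\min\big(2j^2/M,\ 4\sqrt j\big)\leq4jM^{-1/3}.
\]
Consequently the average of $R_Q$ over a class is at most $(\rho/4+2M\e)\Omega_Q$.

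It remains to bound $\sum_Q\sum_{w\in A}R_Q(w)$. By the last paragraph and (\ref{eq:omega}), the classes contained in $A$ contribute at most $(\rho/4+2M\e)(2/\e)\#A$. A class which meets $A$ but is not contained in it is connected, so it contains some $y\in\partial A$, and it contributes at most $M!\,\Omega_Q(y)$. By (\ref{eq:omega}), all such classes together contribute at most $M!\,(2/\e)\#\partial A\leq2M!\,\#A$. We conclude that
\[
\E_A|T_1-T_L|\leq\frac{\rho}{2\e}+5M+2M!,
\]
which is at most $\rho/\e$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:majorize}]
Put $\theta=\delta/11$ and fix $L\geq1/\theta$. Take $\e\leq\theta$ small enough that Lemma \ref{lem:block} gives $\E_A|T_1-T_L|\leq\theta^2/\e$. Consider
\[
g=\max(T_1,\ T_L+\theta/\e).
\]
Then $\E_Ag\leq\E_AT_1+2\theta/\e$. By (\ref{eq:lipschitz}) we have $Dg\leq3$ everywhere, and $Dg\leq\e+2/L\leq3\theta$ wherever $T_1\leq T_L+\theta/\e$. By Markov's inequality, this last condition fails on at most $\theta\#A$ elements of $A$. Since $\#\partial A\leq\theta\#A$, the sum of $Dg$ over $A\cup\partial A$ is at most $9\theta\#A$. Lemma \ref{lem:tight} now gives
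\[
\frac1{\#A}\sum_{w\in\partial A}T_1(w)\leq\e\,\E_Ag+9\theta\leq\e\,\E_AT_1+\delta.
\]
Combining this with (\ref{eq:cut}) and $T_1=\In$, we get $\E_A(\Out-q\In)\leq\delta$. By Proposition \ref{prop:q}, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Write $t=\log q$ and $C=1+2/\delta$. Choose $R\geq\log C$ with $2e^{-R}\leq\delta/4$, and define $\delta_1$ by $C\delta_1(R+1+\log C)=\delta/4$. Take $\e_0$ from Proposition \ref{prop:majorize} applied to $\delta_1$.

We construct random tight sets $A^{(m)}\subseteq S_m$ for $m=n,\ldots,1$. Let $A^{(n)}$ be a nonempty subset of $A$ of least expansion. Given $A^{(m)}$, choose a value $v_m=v$ with probability
\[
\pi^{(m)}_v=\#A^{(m)}_v/\#A^{(m)},
\]
and let $A^{(m-1)}$ be a nonempty subset of the section $A^{(m)}_{v_m}$ of least expansion. For every outcome,
\begin{equation} \label{eq:path}
\log\#A\geq\sum_{m=2}^n\log\big(1/\pi^{(m)}_{v_m}\big).
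\end{equation}
By (\ref{eq:sections}), the sequence $\kappa(A^{(n)}),\kappa(A^{(n-1)}),\ldots$ is a nonnegative supermartingale. Its first term is at most $(1-\delta)\e$. By the maximal inequality, with probability at least $\delta$ all of its terms are at most $\e$.

Call step $m$ \emph{active} if $\kappa(A^{(m)})\leq\e$ and $\e m\geq\delta/2$. At an active step put
\[
U_m=\min\big(\log(\e/\pi^{(m)}_{v_m}),\,R\big),
\]
and otherwise put $U_m=0$. Let $\overline U_m$ be the conditional expectation of $U_m$ given the earlier steps. We claim that at an active step
\begin{equation} \label{eq:step}
|U_m|\leq R,\qquad\overline U_m\geq h_m(t)+\log\e-\delta/2.
\end{equation}

To see this, compare $\pi=\pi^{(m)}$ with the distribution $\pi^*_j=\e q^{-j}/(1-q^{-m})$ on $[m]$, whose entropy is $h_m(t)$. We have $q^m\geq1+\delta/2$, so $1-q^{-m}\geq1/C$ and $\pi_j^*\leq C\e$. By (\ref{eq:sup}) we also have $\pi_v\leq1/m+\e\leq C\e$, which proves the first part of (\ref{eq:step}). Proposition \ref{prop:majorize} says that $\pi(X)\leq\pi_1^*+\cdots+\pi^*_{\#X}+C\delta_1$ for all $X$. Taking $X=\{v\mid\pi_v>y\}$ gives, for all $y\geq0$,
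\begin{equation} \label{eq:hinge}
\sum_v(\pi_v-y)_+\leq\sum_j(\pi_j^*-y)_++C\delta_1.
\end{equation}
The function $\psi(x)=x\min(\log(\e/x),R)$ is concave on $[0,C\e]$, with slope decreasing from $R$ to $-1-\log C$. On this interval we can therefore write $\psi(x)=Rx-\int(x-y)_+\,d\nu(y)$, where $\nu$ is a positive measure of mass $R+1+\log C$. Integrating (\ref{eq:hinge}) against $\nu$ gives
\[
\overline U_m=\sum_v\psi(\pi_v)\geq\sum_j\psi(\pi^*_j)-\delta/4.
\]
Finally, $\log(\e/\pi_j^*)\leq tj$, and under $\pi^*$ the event $tj>x$ has probability at most $qe^{-x}\leq2e^{-x}$. Truncation at $R$ thus costs at most $2e^{-R}$, so $\sum_j\psi(\pi_j^*)\geq h_m(t)+\log\e-\delta/4$. This proves (\ref{eq:step}).

By Chebyshev's inequality, $\sum_m(U_m-\overline U_m)\geq-\delta n/2$ except with probability at most $4R^2/(\delta^2n)$, which is less than $\delta$ for large $n$. Hence there is an outcome for which this inequality holds and $\kappa(A^{(m)})\leq\e$ for every $m$. For that outcome an inactive step has $\e m<\delta/2$, and (\ref{eq:sup}) gives
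\[
\log\big(1/\pi^{(m)}_{v_m}\big)\geq\log m-\e m\geq h_m(t)-\delta/2.
\]
At an active step $\log(1/\pi^{(m)}_{v_m})\geq U_m-\log\e$. Substituting these bounds in (\ref{eq:path}) and using (\ref{eq:step}), we obtain $\log\#A\geq H_n(t)-\delta n$.
\end{proof}

\section{Comparison with balls} \label{sec:balls}

We now check that balls attain the bounds of Theorems \ref{thm:gaussian} and \ref{thm:entropy}. Write $\kappa_k=\kappa(B_k)=r_{k+1}/b_k$. By log-concavity of $(b_k)$, this sequence is weakly decreasing.

\begin{lemma} \label{lem:balls}
We have $\kappa_k\leq n/(k+1)$. If $t>0$ and $\kappa_k>e^t-1$, then
\[
\log b_k\leq H_n(t)+1+6\sqrt{1+\Gamma_n(t)}.
\]
\end{lemma}
\begin{proof}
There are $(k+1)r_{k+1}$ ways to choose a Lehmer code with sum $k+1$ and replace one entry by a smaller nonnegative integer. The choice is determined by the resulting code and the position of the entry, so $(k+1)r_{k+1}\leq nb_k$.

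For the second claim let $Y=\ell(w)+G$, where $w$ has the Mallows distribution and $G$ is independent of $w$ with $\Pr(G=j)$ proportional to $e^{-tj}$ for $j\geq0$. Then $\Pr(Y=j)$ is proportional to $b_je^{-tj}$, so by hypothesis it is weakly increasing for $j\leq k+1$. Let $\varsigma$ be the standard deviation of $Y$. The interval $[\E Y-2\varsigma,\E Y+2\varsigma]$ has probability at least $3/4$. If $k\geq\E Y+6\varsigma$, the same would be true of its disjoint translate by $\lfloor4\varsigma\rfloor+1$, which is impossible. So $k<\E Y+6\varsigma$. Since $t\E G\leq1$ and $t^2\Var G=\chi(t)\leq1$, we get
\[
\log b_k\leq\log Z(t)+tk\leq H_n(t)+1+6\sqrt{1+\Gamma_n(t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem is false. Then there are $\delta\in(0,1)$ and a sequence of triples $(n,k,A)$ with $\min(k,N-k)/n\to\infty$, $b_k\leq\#A\leq b_{k+1}$, and
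\begin{equation} \label{eq:counter}
\#\partial A\leq(1-\delta)^4r_{k+1}.
\end{equation}
In particular $n\to\infty$. Lemma \ref{lem:balls} gives $\kappa_k\to0$, so $\#A\sim b_k$.

If $k>N/2$, consider $k'=N-k-2$ and $A'=S_n\setminus(A\cup\partial A)$. We have $\partial A'\subseteq\partial A$ and $r_{k'+1}=r_{k+1}$, and $\#A'$ is within $r_{k'+1}=o(b_{k'})$ of $b_{k'}$. After replacing $(k,A)$ by $(k',A')$ where necessary, we thus have a sequence satisfying (\ref{eq:counter}) with
\[
k\leq N/2,\qquad k/n\to\infty,\qquad\#A\sim b_k.
\]
Hence $\kappa_k\to0$, and $\kappa(A)\leq(1-\delta)^3\kappa_k$ for large $n$. Put $p=b_k/n!$, so that $p\leq1/2+o(1)$. After passing to a subsequence, one of three cases holds.

\smallskip
\emph{Case 1: $p$ is bounded away from zero.} The length satisfies the central limit theorem. An asymptotically normal, log-concave sequence with variance tending to infinity also satisfies the local limit theorem \cite{Bender}. Therefore $r_{k+1}/n!\sim I(p)/\sigma_n$. Theorem \ref{thm:gaussian} with $\Lambda=\sqrt n$ now contradicts (\ref{eq:counter}).

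\smallskip
\emph{Case 2: $p\to0$ and $\log(1/p)=o(n)$.} Put $t_0=\sqrt{2\log(1/p)}/\sigma_n$, which is $o(1/n)$. Theorem \ref{thm:gaussian} with $\Lambda=\log(n^2/p)$ gives $\kappa(A)\geq(1-o(1))t_0$. For large $n$ it follows that $\kappa_k>e^t-1$, where $t=t_0/(1-\delta)$. By (\ref{eq:entropy}) we have $\Gamma_n(u)\sim u^2\sigma_n^2$ uniformly for $0<u\leq t$. Since $t\sigma_n\to\infty$, Lemma \ref{lem:balls} and (\ref{eq:entropy}) give
\[
\log(1/p)\geq(1-o(1))\frac{t^2\sigma_n^2}{2}=\frac{1-o(1)}{(1-\delta)^2}\log(1/p),
\]
a contradiction.

\smallskip
\emph{Case 3: $\log(1/p)\geq cn$ for a constant $c>0$.} Log-concavity gives $1/p\leq(1+\kappa_k)^N$, so $\kappa_k\geq2c/n$. Put $t=(1-\delta)\kappa_k$ and $t'=(1-\delta)t$. For large $n$ we have $\kappa_k>e^t-1$. As $\Gamma_n\leq n$, Lemma \ref{lem:balls} gives
\[
\log b_k\leq H_n(t)+O(\sqrt n).
\]
On the other hand $\kappa(A)\leq(1-\delta)(e^{t'}-1)$ and $t'\to0$. Theorem \ref{thm:entropy} therefore applies with any fixed $\delta'\in(0,\delta]$ in place of $\delta$, and so
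\[
\log\#A\geq H_n(t')-o(n).
\]
Since $\#A\sim b_k$, we conclude that $H_n(t')-H_n(t)=o(n)$. But for $u\in[t',t]$ we have $u\to0$ while $nu$ is bounded away from zero. The terms with $m\geq n/2$ in (\ref{eq:entropy}) then show that $\Gamma_n(u)\geq c'n$ for a constant $c'>0$. Hence $H_n(t')-H_n(t)\geq c'n\log\frac1{1-\delta}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levy}]
Take $K\geq2/\delta$ large enough for Theorem \ref{thm:main} with $\delta/2$. Let $\rad$ be the piecewise linear function with $\rad(b_j)=j$. Suppose that $j\leq\rad(\#A)<j+1$ with $Kn\leq j\leq N-Kn$. Since $\kappa_{j+1}\leq\kappa_j\leq1/K$, we have $r_{j+2}\leq(1+1/K)r_{j+1}$. Therefore
\[
\#\partial A\geq(1-\delta/2)r_{j+1}\geq(1-\delta)\max(r_{j+1},r_{j+2}).
\]
Replacing $A$ by $A\cup\partial A$ thus increases $\rad(\#A)$ by at least $1-\delta$. Repeat this $d$ times, stopping early if $\rad(\#A)$ reaches $k+d$.
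\end{proof}

\section{An exact inequality for all finite Coxeter groups} \label{sec:coxeter}

In spite of Example \ref{ex:four}, an averaged form of the isoperimetric inequality holds with no error term. Let $(W,S)$ be a finite Coxeter system whose longest element has length $N$. We use the standard properties of its weak order $\leq_W$ and strong order $\leq_S$ from \cite{BB}. A function $f:W\to\R$ is \emph{$1$-Lipschitz} if $|f(w)-f(ws)|\leq1$ for all $w\in W$ and $s\in S$.

\begin{theorem} \label{thm:convex}
If $f$ is $1$-Lipschitz, then for every $j$ the sum of the $j$ largest values of $f-\E f$ is at most the sum of the $j$ largest values of $\ell-N/2$. Equivalently,
\[
\E\,\Psi(f-\E f)\leq\E\,\Psi(\ell-N/2)
\]
for every convex function $\Psi:\R\to\R$.
\end{theorem}

For $S_n$, Johnson, Leader, and Long \cite{JLL} showed that two upper ideals of the strong order are positively correlated, while two upper ideals of the weak order need not be. What we need is that one of each kind suffices. The Markov chain method of proof goes back to Harris \cite{Harris}.

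\begin{lemma} \label{lem:mixed}
If $g$ is weakly increasing for $\leq_S$ and $h$ is weakly increasing for $\leq_W$, then $\E(gh)\geq\E g\,\E h$.
\end{lemma}
\begin{proof}
For $s\in S$ let $P_sg(w)=(g(w)+g(ws))/2$. By the lifting property, $u\leq_Sv$ implies $\min(u,us)\leq_S\min(v,vs)$ and $\max(u,us)\leq_S\max(v,vs)$. Thus $P_sg$ is again weakly increasing for $\leq_S$. Moreover,
\[
\E\big((g-P_sg)h\big)=\tfrac14\,\E\big[(g(w)-g(ws))(h(w)-h(ws))\big]\geq0.
\]
Let $P$ be the average of the operators $P_s$. Then $\E((P^jg)h)$ is weakly decreasing in $j$. Since $P$ is a lazy random walk on a connected graph, $P^jg$ converges to the constant $\E g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We first apply two-point symmetrization, as in \cite{BT}. For a reflection $t$, rearrange the two values of $f$ on each pair $\{w,tw\}$ so that the shorter element receives the smaller value. The new function is $\min(f(w),f(tw))$ on one side of the wall of $t$ and $\max(f(w),f(tw))$ on the other. Every edge crossing the wall has the form $\{w,tw\}$, so the new function is $1$-Lipschitz. If it differs from $f$, then $\E(\ell f)$ has increased. After finitely many steps we may therefore assume that $f$ is weakly increasing for $\leq_S$.

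Let $U$ consist of $j$ elements on which $f$ is largest, with ties broken in favor of greater length. Then $U$ is an upper ideal for $\leq_S$. As $f$ is $1$-Lipschitz, $\ell-f$ is weakly increasing for $\leq_W$. Lemma \ref{lem:mixed} gives
\[
\sum_{w\in U}(f(w)-\E f)\leq\sum_{w\in U}(\ell(w)-N/2),
\]
which proves the first statement. Its equivalence with the second is the Hardy--Littlewood--P\'olya characterization of majorization.
\end{proof}

\begin{remark}
Let $\bar\ell(a)$ be the average of the $a$ smallest lengths of elements of $W$. Applying Theorem \ref{thm:convex} to the distance from $A$ and to its negative shows that any two nonempty sets $A,A'\subseteq W$ are at distance at most $N-\bar\ell(\#A)-\bar\ell(\#A')$. This holds for all sizes, including those outside the range of Theorem \ref{thm:main}.
\end{remark}

\end{document}
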